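# Infra-red effects of general derivative interactions in de Sitter space

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kitamoto and Kitazawa showed that the leading infra-red logarithms cancel in the energy-momentum tensor of a non-linear sigma model in de Sitter space, and that they survive in one model with a higher derivative interaction. We determine these logarithms to all orders, for any number of scalar fields and any number of derivatives. They are generated by a reversible diffusion, which is fixed by the free energy $W$ and the two point function of a shift symmetric theory on the four-sphere. On a compact target space they cancel if and only if $H\partial_HW$ is independent of the fields. In the large $N$ limit of the higher derivative model we sum them in closed form, and find that the sum does not reach the saturation value proposed earlier. For positive coupling it ends at a branch point after a finite time. For negative coupling it screens the non-anomalous one loop vacuum energy as $(\log a)^{-1/3}$. The derivation holds order by order in perturbation theory, at every finite value of a covariant regulator.

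## 1 Introduction

The fluctuations of a massless minimally coupled scalar field in de Sitter (dS) space grow with time [1]. Loop corrections therefore contain powers of $\log a(\tau)$, where $a$ is the scale factor. These infra-red (IR) logarithms can make the effective cosmological constant time dependent, and at late times they must be resummed.

For interactions through a potential, the leading logarithms are summed by the stochastic approach [2, 3, 4], and corrections to it can be computed systematically [5, 6]. Its equilibrium state agrees with the zero mode integral on the sphere [7]. The two point functions of the two descriptions have also been compared in $\varphi^4$ theory [8].

Derivative interactions were studied by Kitamoto and Kitazawa [9, 10]. In [10] they showed that the leading logarithms cancel to all orders in the energy-momentum tensor of any non-linear sigma model, and they computed the sub-leading logarithm at three loops. They also found a higher derivative model in which the cancellation fails, and proposed a late time value for its energy-momentum tensor at large $N$. They left the resummation for general derivative interactions as an open problem.

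Later, Kitamoto summed the leading logarithms of two derivative actions into a diffusion on the target space and related its equilibrium to the sphere [11]. Miao, Tsamis, Woodard and collaborators developed a resummation for sigma models and tested it at two loops [12]. For the DBI action, stochastic equations have been proposed with detailed balance as a guide [13].

The methods of [11, 12] use the fact that a two derivative theory becomes free when its undifferentiated fields are held constant. A higher derivative theory remains interacting, and all its loops contribute to the leading logarithms. Two questions thus remain: what is the sum of these logarithms, and when does it vanish?

We answer both questions in this paper. The sum is given by (3.6), and the condition for the cancellation by (5.3). The known results for potentials and sigma models are special cases.

Our method is to deform both the Schwinger-Keldysh contour and the sphere into the same long cylinder, on which the power counting is elementary. Contour deformations relating the two formalisms were used for massive fields in [14, 15], and our cylinder resembles the contour around a horizon introduced in [16]. The grouping of vertices into clusters with short memory follows the idea of Mirbabayi [5], who applied it to potentials.

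The paper is arranged as follows. Section 2 introduces the propagator and the regulator. Section 3 defines the models and states the resummation formula, which is proved in Section 4. Section 5 gives the condition for the cancellation. Section 6 treats the sub-leading logarithms of the sigma model, and Section 7 solves the higher derivative model at large $N$. We conclude in Section 8. The two technical steps of the proof are carried out in the Appendices.

## 2 Scalar field in de Sitter space

We use the Poincaré coordinates

$$
ds^2=a^2(\tau)(-d\tau^2+d\mathbf x^2),\qquad a=-\frac1{H\tau},\qquad L\equiv\log a(\tau).
\tag{2.1}
$$

We write $x^2=\mathbf x^2-\tau^2$ and $\Delta x^2=(x-x')^2$. The invariant distance is $y=\Delta x^2/\tau\tau'$. With the IR cut-off of [10], the massless propagator is

$$
A(y)+B\log\big(a(\tau)a(\tau')\big),\qquad A(y)=\frac{H^2}{4\pi^2y}-B\log y+\text{const},\qquad B=\frac{H^2}{8\pi^2}.
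\tag{2.2}
$$

Up to a constant, $A(y)$ is the Green function with the zero mode removed on the sphere $S^4$ of radius $1/H$. The volume of this sphere is $V=8\pi^2/3H^4$.

As in [14], we use a Pauli-Villars regulator. We replace $-\nabla^2$ in the free action by

$$
-\nabla^2\,\Pi(-\nabla^2),\qquad \Pi(\kappa)=\prod_{k=1}^n\Big(1+\frac{\kappa}{k^2M^2}\Big),\qquad M>2H .
\tag{2.3}
$$

Then $A(y)$ is replaced by a function $F(y)$, which is $A(y)$ plus a combination of massive propagators. Each of these is proportional to ${}_2F_1(\frac32+i\mu,\frac32-i\mu;2;1-\frac y4)$ with real $\mu$. Standard properties of this function, together with the Pauli-Villars cancellations, give the following.

- **(F1)** $F$ is holomorphic for $y\ne0$ and $|\arg y|<2\pi$.
- **(F2)** Near $y=0$, $F=f_1(y)+y^{n-1}f_2(y)\log y$, with $f_1$ and $f_2$ holomorphic.
- **(F3)** At large $y$, $F=c_0-B\log y+O(1/y)$ in every closed subsector.

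If at most $r$ derivatives act on each field, we take $n\ge2r+3$. All differentiated propagators in a diagram are then continuous and have locally bounded first derivatives.

A term $g_{\mu\nu}T$ in the vacuum expectation value (vev) of the energy-momentum tensor gives the effective cosmological constant $\Lambda_{\rm eff}=\Lambda-8\pi G_N T$. For $N$ free fields [10],

$$
T_{\rm free}=N\Big(\frac{3H^4}{32\pi^2}+\frac{29H^4}{960\pi^2}\Big).
\tag{2.4}
$$

The first term equals $N/4V$. The second comes from the conformal anomaly.

## 3 General derivative interactions

We consider $N$ fields $\varphi^i$ with the Lagrangian $-\frac12\partial_\mu\varphi^i\partial^\mu\varphi^i+\mathcal L_{\rm int}$, where

$$
\mathcal L_{\rm int}=\sum_{k\ge0}\epsilon^k\,\mathcal L_k(\epsilon\varphi;\nabla\varphi,\nabla\nabla\varphi,\dots).
\tag{3.1}
$$

Each $\mathcal L_k$ is a finite sum of covariant monomials in the differentiated fields and the spacetime curvature. Their coefficients are arbitrary smooth functions of $\epsilon\varphi$. The parameter $\epsilon$ thus counts undifferentiated fields. Counter terms are included in (3.1).

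We assume invariance under $(\epsilon,\varphi)\to(-\epsilon,-\varphi)$. It holds for every covariant $\mathcal L_0$ built from first derivatives, because such a Lagrangian has an even number of differentiated fields. Local operators $O$ are taken from the same class. They may carry tensor indices, which we refer to an orthonormal frame.

For the non-linear sigma model, $\epsilon$ is the coupling $g$ and

$$
\mathcal L_0=-\tfrac12\big(G_{ij}(\epsilon\varphi)-\delta_{ij}\big)X^{ij},\qquad X^{ij}=\partial_\mu\varphi^i\partial^\mu\varphi^j .
\tag{3.2}
$$

The higher derivative model of [10] is

$$
\mathcal L_{\rm int}=-\frac{\lambda}{16N^2}\,\varphi^i\varphi^i\,(X^{jj})^2,
\tag{3.3}
$$

with $\lambda\propto\epsilon^2$.

We set $\varphi=\phi/\epsilon+\xi$, where $\phi$ is the constant initial value and $\xi$ has the regulated propagator (2.2). The vev $\langle O\rangle$ is defined by Schwinger-Keldysh perturbation theory, expanded in $\epsilon$ and in the number of vertices. The interaction is switched on around $a=1$ by a factor $e^{H\tau}$.

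At $\epsilon=0$ the Lagrangian becomes $\mathcal L_0(\phi;\nabla\xi,\dots)$. We call this the *frozen theory*. It is interacting in general, but it is shift symmetric, and its diagrams on $S^4$ are IR finite. Using the propagator $F(y)$ on the sphere, we define

$$
e^{-W(\phi)}=\Big\langle e^{\int_{S^4}\mathcal L_0}\Big\rangle_F,\qquad
\bar O(\phi)=\langle O|_{\epsilon=0}\rangle_\phi,\qquad
F^{ij}(y)=\langle\xi^i(x)\xi^j(x')\rangle_\phi .
\tag{3.4}
$$

Here $\langle\cdots\rangle_F$ is the free vev and $\langle\cdots\rangle_\phi$ is the normalized vev of the frozen theory. A rotation of the sphere exchanges $x$ and $x'$, so $F^{ij}$ is symmetric in $i,j$.

**Theorem.** *The following statements hold at each order of perturbation theory and at every finite $M$.*

*(a) The term of order $\epsilon^{2k}$ in $\langle O\rangle$ is a polynomial in $L$ of degree at most $k$, up to $O(a^{-1/2})$. Odd orders vanish.*

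*(b) The continuation of $F^{ij}$ to $y\to+\infty$ behaves as*

$$
F^{ij}(y)=-D^{ij}(\phi)\log y+O(1).
\tag{3.5}
$$

*(c) The leading logarithms $\epsilon^{2k}L^k$ sum to*

$$
\langle O\rangle\simeq e^{\epsilon^2L\,\mathcal G}\,\bar O(\phi),\qquad
\mathcal G=e^{W}\,\partial_i\,e^{-W}D^{ij}\,\partial_j,\qquad \partial_i=\frac{\partial}{\partial\phi^i}.
\tag{3.6}
$$

The symbol $\simeq$ denotes equality of the leading logarithms.

We extract the coefficient of each logarithm first and remove the regulator afterwards, in the same order as [10]. By (3.6), these coefficients are finite as $M\to\infty$ whenever $W$, $D^{ij}$ and $\bar O$ are. Only the frozen theory therefore needs to be renormalized.

## 4 Resummation of the leading IR effects

In this section we prove the theorem, with $H=1$.

We compare two amplitudes. The first is the vev $\Gamma^P=\langle O\rangle$ in the Poincaré patch. The second, $\Gamma^E$, is an unnormalized correlator on the sphere of $O(x)$ with a function $h(\epsilon\varphi(x'))$. It is taken at fixed $\phi$ and continued to a separation $\log y=L+O(1)$.

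Appendix A defines $\Gamma^E$ and proves two properties of it. First,

$$
\Gamma^E\big|_{\epsilon=0}=h\,e^{-W}\bar O .
\tag{4.1}
$$

Second, for $O=f(\epsilon\varphi)$ with $f$ of compact support, $\int d^N\phi\,\Gamma^E$ is the analytic continuation of

$$
I_{fh}(y)=\int d^N\phi\,\Big\langle f\big(\phi+\epsilon\xi(x)\big)\,h\big(\phi+\epsilon\xi(x')\big)\,e^{\int_{S^4}\mathcal L_{\rm int}}\Big\rangle_F .
\tag{4.2}
$$

Appendix B proves that both amplitudes factorize as

$$
\Gamma^{P,E}=\operatorname*{Res}_{z=0}\;e^{zL}\,\mathcal A^{P,E}(z)\,\frac1{z-\epsilon^2B\,\partial^2-\Sigma(z)}\,\mathcal C(z)+O(e^{-L/2}).
\tag{4.3}
$$

The three kernels have the following properties.

- They are holomorphic near $z=0$ and even in $\epsilon$. We write $\Sigma=\Sigma_0+\epsilon^2\Sigma_2+\cdots$, and likewise for $\mathcal A$ and $\mathcal C$.
- $\mathcal A_{2k}$ and $\Sigma_{2k}$ are differential operators in $\phi$ of order at most $2k$, and $\mathcal C$ is a function of $\phi$.
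- Only $\mathcal C$ depends on $O$. Only $\mathcal A$ differs between the two amplitudes, and $\mathcal A_0^E$ is $h$ times a function independent of $h$.
- Without vertices, $\mathcal A^P=1$ and $\Sigma=0$. For $O=1$ we then also have $\mathcal C=1$.

**Counting the logarithms.** We first show that $\Sigma_0(0)=0$. Take $O=1$ and $\epsilon=0$, for which $\Gamma^P=1$ exactly. Suppose that $\Sigma_0(0)$ first appears at the order of $m$ vertices. At that order (4.3) contains the double pole $\Sigma_0(0)/z^2$. It gives a term linear in $L$, which is a contradiction.

Now assign degree one to both $z$ and $\epsilon^2$. Up to terms of degree two or more,

$$
z-\epsilon^2B\partial^2-\Sigma(z)=\nu\,(z-\epsilon^2\mathcal G'),\qquad
\nu=1-\Sigma_0'(0),\qquad \mathcal G'=\nu^{-1}\big(B\partial^2+\Sigma_2(0)\big).
\tag{4.4}
$$

The function $\nu$ is invertible in perturbation theory. Every term multiplying $e^{zL}$ in (4.3) therefore has degree at least $-1$. A term $\epsilon^{2k}z^{-m-1}$ gives $\epsilon^{2k}L^m/m!$, so $m\le k$. This proves (a).

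The leading logarithms are the terms of degree $-1$. Define

$$
\alpha=\mathcal A^P_0(0),\qquad \mathcal A_0^E(0)=h\,p\,\alpha,\qquad
\mathcal G=\alpha\,\mathcal G'\alpha^{-1},\qquad \hat O=\alpha\nu^{-1}\mathcal C_0(0),
$$

where $\alpha$ is an invertible function and $p$ is a function of $\phi$. We obtain

$$
\Gamma^P\simeq e^{\epsilon^2L\mathcal G}\hat O,\qquad
\Gamma^E\simeq h\,p\;e^{\epsilon^2L\mathcal G}\hat O .
\tag{4.5}
$$

The same second order operator $\mathcal G$ appears in both amplitudes.

**Identifying the operator and the measure.** For $O=1$, the identity $\Gamma^P=1$ gives $\hat O=1$ and $\mathcal G\,1=0$. Comparing (4.5) with (4.1), first for $O=1$ and then for general $O$, we find

$$
p=e^{-W},\qquad \hat O=\bar O .
\tag{4.6}
$$

**Detailed balance.** On the sphere, $I_{fh}=I_{hf}$, because a rotation exchanges the two points. The equality survives analytic continuation. By (4.5) and (4.6), its term of order $\epsilon^2L$ reads

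$$
\int d^N\phi\;e^{-W}h\,\mathcal Gf=\int d^N\phi\;e^{-W}f\,\mathcal Gh
\tag{4.7}
$$

for all $f$ and $h$ of compact support.

Let $D^{ij}$ denote the symmetric coefficient of $\partial_i\partial_j$ in $\mathcal G$. Since $\mathcal G\,1=0$, the difference between $\mathcal G$ and $e^W\partial_ie^{-W}D^{ij}\partial_j$ is a vector field $v^i\partial_i$. By (4.7) this difference is a symmetric operator. The first order part of its adjoint is $-v^i\partial_i$, so $v^i=0$.

**The diffusion coefficient.** It remains to show that $D^{ij}$ satisfies (3.5). Expand (4.2) to order $\epsilon^2$. A term in which $f$ or $h$ is left unexpanded is a one point function or a vacuum diagram. By $SO(5)$ invariance it is independent of $y$. The only other term is

$$
\epsilon^2\int d^N\phi\;e^{-W}\partial_if\,\partial_jh\;F^{ij}(y).
$$

Comparison with (4.5) gives

$$
\int d^N\phi\;e^{-W}\partial_if\,\partial_jh\,\big[F^{ij}(y)+D^{ij}\log y\big]=O(1).
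\tag{4.8}
$$

At each order, the bracket is a finite sum of functions of $\phi$ multiplied by functions of $y$. These bilinear forms in $f$ and $h$ determine a symmetric tensor, so the bracket itself is bounded. This proves (b) and (c). $\square$

The result is independent of the details of the switching, which affect only sub-leading logarithms.

## 5 Condition for the cancellation of the leading IR effects

We now take $O=T_{\mu\nu}$, renormalized as usual so that it is the response of the theory to a change of the metric. By symmetry its frozen vev is $g_{\mu\nu}\bar T$.

A change of the radius of the sphere is $\delta g^{\mu\nu}=2g^{\mu\nu}\delta\log H$. It changes the free energy by $\frac12\int\langle T_{\mu\nu}\rangle\delta g^{\mu\nu}=4V\bar T\,\delta\log H$. Since $W$ is measured relative to the free theory,

$$
\bar T(\phi)=T_{\rm free}+\frac1{4V}\,H\frac{\partial W}{\partial H}.
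\tag{5.1}
$$

The theorem then gives

$$
\langle T_{\mu\nu}\rangle\simeq g_{\mu\nu}\Big[T_{\rm free}+\frac1{4V}\,e^{\epsilon^2L\mathcal G}\,H\frac{\partial W}{\partial H}\Big].
\tag{5.2}
$$

The leading logarithms vanish for all initial values if and only if $\mathcal G\bar T=0$. In the following two cases, their cancellation is equivalent to

$$
\frac{\partial}{\partial\phi^i}\,H\frac{\partial W}{\partial H}=0 .
\tag{5.3}
$$

Sufficiency is clear from $\mathcal G\,1=0$, so we only have to prove necessity.

*Compact connected target space without boundary.* We apply (5.2) in each chart, with a subtraction scheme that respects linear changes of the fields. Then $\bar T$ is a scalar. We expand in all couplings other than the metric $G_{ij}$. At zeroth order $\mathcal G=B\Delta_G$, where $\Delta_G$ is the Laplacian of the target space, as we show below. At the lowest order in which $\bar T$ is not constant, $\mathcal G\bar T=B\Delta_G\bar T$. This cannot vanish, because harmonic functions on such a space are constant.

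*$O(N)$ symmetric theory starting at $\phi=0$.* Here (5.3) is understood as an identity of Taylor series. Let $c\,(\phi^i\phi^i)^k$ be the first non-constant term of $\bar T$, and write $D^{ij}(0)=d\,\delta^{ij}$ with $d=B+\cdots$. The operator $\mathcal G$ lowers the degree in $\phi$ by at most two, and does so through $d\,\partial^2$. Hence

$$
\mathcal G^k\bar T(0)=c\,d^k\,2^kk!\,N(N+2)\cdots(N+2k-2)\ne0 .
$$

Condition (5.3) has a simple meaning. The stationary distribution of the diffusion is proportional to $e^{-W}$. The leading logarithms cancel exactly when its shape does not respond to a change of $H$.

Let us apply these results to known cases. For a potential $U$ we have $W=VU$ and $D^{ij}=B\delta^{ij}$. Since $BV=1/3H^2$, (3.6) is the equation of [2].

Next let the frozen theory be Gaussian, with the kinetic term $-\frac12Z_{ij}X^{ij}$. On a nonzero mode with $-\nabla^2=\kappa$, its propagator is $\kappa^{-1}(\Pi(\kappa)+Z-1)^{-1}$. The residue at $\kappa=0$ is $Z^{-1}$. Order by order in $Z-1$, the remainder consists of massive propagators and their mass derivatives, which decay at large $y$. Adding and subtracting the zero mode in the determinant, we get

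$$
D=B\,Z^{-1},\qquad
W=-\tfrac12\log\det Z+\tfrac12\operatorname{Tr}\log\Big(1+\frac{Z-1}{\Pi(-\nabla^2)}\Big).
\tag{5.4}
$$

The trace now runs over all modes. Its heat kernel expansion is $u_0M^4/H^4+u_1M^2/H^2+u_2+O(H^2/M^2)$, with coefficients depending on $Z$. The first three terms are proportional to the integrals of $1$, the scalar curvature and the Euler density. We cancel them by local counter terms. This reproduces dimensional regularization, in which the trace vanishes.

For the sigma model $Z=G$. Thus $e^{-W}=\sqrt{\det G}$ and $\mathcal G=B\Delta_G$, in agreement with [11]. The cancellation found in [10] follows because $W$ does not depend on $H$.

Now add the interaction $-\lambda_{ijkl}(\epsilon\varphi)X^{ij}X^{kl}$ to the sigma model, with $\lambda_{ijkl}$ symmetric in each pair of indices. In the same scheme, $\langle\partial_\mu\xi^i\partial_\nu\xi^j\rangle=-g_{\mu\nu}G^{ij}/4V$. To first order in $\lambda_{ijkl}$, Wick's theorem gives $\delta W=Q/V\propto H^4$, where

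$$
Q=\lambda_{ijkl}\big(G^{ij}G^{kl}+\tfrac12G^{ik}G^{jl}\big).
$$

To this order, and to all orders in the sigma model coupling,

$$
\delta\langle T_{\mu\nu}\rangle\simeq g_{\mu\nu}\,\frac1{V^2}\,e^{\epsilon^2BL\Delta_G}\,Q .
\tag{5.5}
$$

For the model (3.3) we absorb $\epsilon$ into $\lambda$, and $Q=\lambda(N+\frac12)\phi^i\phi^i/16N$. At $\phi=0$, (5.5) becomes

$$
\delta\langle T_{\mu\nu}\rangle\simeq g_{\mu\nu}\Big(N+\frac12\Big)\frac{9\lambda H^{10}}{2^{12}\pi^6}\,\log a(\tau).
\tag{5.6}
$$

This agrees with the three loop calculation in Section 8 of [10].

## 6 Sub-leading IR effects in the non-linear sigma model

When $\bar T$ is constant, the same argument gives the next series of logarithms. Apply (4.3) to $O=T_{\mu\nu}-g_{\mu\nu}\bar T$. Since $\bar O=0$, (4.6) implies $\mathcal C_0(0)=0$. Hence $\mathcal C$ begins with $z\,\mathcal C_0'(0)+\epsilon^2\mathcal C_2(0)$.

Under the residue, $z(z-\epsilon^2\mathcal G')^{-1}$ may be replaced by $(z-\epsilon^2\mathcal G')^{-1}\epsilon^2\mathcal G'$. The terms $\epsilon^{2k+2}L^k$ therefore sum to

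$$
\epsilon^2\,e^{\epsilon^2L\mathcal G}\,O_2(\phi),
\tag{6.1}
$$

where $\epsilon^2O_2$ is the late time vev at order $\epsilon^2$.

For the sigma model we take the two loop value from [10]. It is $g_{\mu\nu}\,Cg^2H^6R/2^8\pi^4$, where $R$ is the scalar curvature of the target space and $C$ is a finite renormalization constant. With this value, the sub-leading logarithms sum to

$$
g_{\mu\nu}\,\frac{Cg^2H^6}{2^8\pi^4}\,\exp\Big(\frac{g^2H^2}{8\pi^2}\log a(\tau)\,\Delta_G\Big)R .
\tag{6.2}
$$

The first logarithm is $g_{\mu\nu}\,Cg^4H^8\Delta_GR\,\log a/2^{11}\pi^6$. This is exactly the three loop result in Section 7 of [10]. We see that the choice $C=0$ made there removes the sub-leading logarithm at every loop order.

## 7 Higher derivative interaction in the large $N$ limit

We now sum the leading logarithms of the model (3.3), starting from $\phi=0$. We take $N\to\infty$ at each order, keeping

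$$
w=\frac{\lambda\,\phi^i\phi^i}{4NV}
\tag{7.1}
$$

fixed. With $X=X^{jj}$, the frozen Euclidean interaction can be written with an auxiliary field $Z$ as

$$
\frac{Vw}{4N}X^2=\operatorname*{ext}_Z\Big[\frac12(Z-1)X-\frac{N(Z-1)^2}{4Vw}\Big].
\tag{7.2}
$$

At large $N$ the fluctuations of $Z$ are negligible, and (5.4) applies. We subtract its local terms as functions of $Z$. After $Z$ is eliminated, these subtractions are counter terms of the form (3.1). The result is

$$
\frac WN=\operatorname*{ext}_Z\Big[-\frac12\log Z-\frac{(Z-1)^2}{4w}\Big],\qquad D^{ij}=\frac BZ\,\delta^{ij}.
\tag{7.3}
$$

The extremum satisfies

$$
w=Z(1-Z),\qquad \frac{dW}{dw}=\frac N{4Z^2}.
\tag{7.4}
$$

Perturbation theory selects the branch with $Z=1$ at $w=0$, on which $Z\ge\frac12$.

Since $w\propto H^4$, we have $H\partial_HW=Nw/Z^2=N(Z^{-1}-1)$. Then (5.1) becomes

$$
\bar T=N\Big(\frac{3H^4}{32\pi^2}\,\theta+\frac{29H^4}{960\pi^2}\Big),\qquad\theta\equiv\frac1Z .
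\tag{7.5}
$$

Write $D^{ij}=D\,\delta^{ij}$. On a function $f(w)$, the generator acts as

$$
\mathcal Gf=\frac{\lambda}{2V}Df'+\frac{\lambda w}{NV}\big[(Df')'-W'Df'\big]
\ \xrightarrow{N\to\infty}\ \frac{\lambda B}{4V}\,\frac{3Z-1}{Z^2}\,f' .
\tag{7.6}
$$

This is a first order operator, so $e^{L\mathcal G}$ simply transports $w$ along a flow. We introduce the time variable

$$
\sigma=\frac{\lambda B}{4V}L=\frac{3\lambda H^6}{256\pi^4}\log a(\tau).
\tag{7.7}
$$

Using $dw=(1-2Z)\,dZ$, we conclude that $\langle T_{\mu\nu}\rangle\simeq g_{\mu\nu}\bar T$, with $\theta(\sigma)$ determined by

$$
\frac{d\theta}{d\sigma}=\theta^4\,\frac{3-\theta}{2-\theta},\qquad\theta(0)=1 .
\tag{7.8}
$$

The solution is

$$
\sigma=\frac29\big(1-\theta^{-3}\big)-\frac1{18}\big(1-\theta^{-2}\big)-\frac1{27}\big(1-\theta^{-1}\big)+\frac1{81}\log\frac{3-\theta}{2\theta}.
\tag{7.9}
$$

Its expansion is $\theta=1+2\sigma+9\sigma^2+\frac{149}3\sigma^3+\cdots$. The term $2\sigma$ reproduces (5.6) at large $N$.

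**Positive coupling.** The saturation value proposed in [10] corresponds to $Z=\frac13$, which is $1+\alpha\beta$ in the notation of that paper. It is indeed a fixed point of (7.8), at $\theta=3$. However, it lies on the other branch of (7.4). It is also repulsive, since the right-hand side of (7.8) has slope $+81$ there.

The solution starting at $\theta=1$ instead meets the pole at $\theta=2$. This happens at the finite time

$$
\sigma_c=\frac{29}{216}-\frac{2\log2}{81}\approx0.117,\qquad
\theta\approx2-\sqrt{32(\sigma_c-\sigma)}\quad(\sigma\to\sigma_c).
\tag{7.10}
$$

The right-hand side of (7.8) has positive Taylor coefficients about $\theta=1$, so those of $\theta(\sigma)$ are positive as well. By Pringsheim's theorem, $\sigma_c$ is the radius of convergence of the leading logarithm series.

Thus the correction does become as large as the one loop effect, as stated in [10]. But the sum ends at a branch point and does not saturate. The leading logarithms do not determine the evolution beyond $\sigma_c$.

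**Negative coupling.** For $\lambda<0$, the coefficient of $X^2$ in the Lagrangian is positive, which is the sign required by analyticity in flat space [17]. The solution (7.9) then exists for all times, and $\theta$ decreases monotonically to zero. At late times,

$$
\theta\approx\Big(\frac2{9|\sigma|}\Big)^{1/3}\propto\big(\log a(\tau)\big)^{-1/3}.
\tag{7.11}
$$

The leading logarithms screen the whole term $3NH^4/32\pi^2$, and only the anomaly contribution remains.

## 8 Conclusion

We have summed the leading IR logarithms of local operators for general derivative interactions, at finite $N$ and to all orders. The sum is a diffusion which satisfies detailed balance with respect to $e^{-W}$. All its ingredients are computed in the frozen theory on the sphere.

The cancellation in the sigma model and its failure in the higher derivative model both follow from one condition, (5.3), on the dependence of $W$ on $H$. Our formulae reproduce the two independent three loop results of [10] and extend them to all orders. They also replace the large $N$ saturation proposed there by the solution (7.9).

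The results have the following limits. They concern perturbation theory on a fixed dS background, with the parity assumption of Section 3. The regulator is removed after the coefficients of the logarithms are extracted, and we have not shown that the remainder in (4.3) is uniform in $M$. The evolution near and beyond the branch point (7.10) requires the sub-leading terms and remains open.

## Appendix A Deformation of the contours

We set $H=1$ and label points of the contours by $Y=(s,\mathbf x)\in\mathbf R^4$. Define

$$
\varrho(Y)=\max\big(e^{-L},\,|Y|/2\big).
\tag{A.1}
$$

For any two points, $|\Delta\varrho|\le|\Delta Y|/2$.

**The Poincaré patch.** The operator is at $\tau=-e^{-L}$, $\mathbf x=0$. Consider the contours

$$
\tau=-\varrho-i\eta s,\qquad0\le\eta\le1,
\tag{A.2}
$$

with the vertex measure $i\tau^{-4}\partial_s\tau\,d^4Y$.

At $\eta=0$, the halves $s<0$ and $s>0$ cover the forward and backward branches of the region $-\tau\ge\max(e^{-L},|\mathbf x|/2)$. This region contains the past light cone of the operator, and nothing outside that cone contributes. Indeed, if some vertices lie outside it, choose the latest of them. Its propagators do not depend on its branch, so the two branches cancel. The same argument shows that vacuum diagrams vanish.

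For $\eta>0$,

$$
\Delta x^2=\eta^2\Delta s^2+\Delta\mathbf x^2-\Delta\varrho^2-2i\eta\,\Delta s\,\Delta\varrho .
\tag{A.3}
$$

If this is real, then $\Delta s=0$ or $\Delta\varrho=0$. In either case it is positive for distinct points. Also $|\arg(-\tau)|\le\arctan2$. Hence $|\arg y|<\pi+2\arctan2<2\pi$, and (F1) applies. As $\eta\to0$, the sign of the imaginary part of (A.3) gives the contour ordered propagator.

Let $\Psi$ be the integrand of a diagram, including the factors $\tau^{-4}$. Holomorphy gives

$$
\partial_\eta\Big(\Psi\prod_b\partial_{s_b}\tau_b\Big)=\sum_c\partial_{s_c}\Big(\Psi\,\partial_\eta\tau_c\prod_{b\ne c}\partial_{s_b}\tau_b\Big).
\tag{A.4}
$$

There are no contributions from coincident points, by (F2). There are none from infinity, because of the factors $e^{\tau}$. The integral is therefore independent of $\eta$, and we evaluate $\Gamma^P$ at $\eta=1$. On this contour,

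$$
\operatorname{Re}\Delta x^2\ge\tfrac34|\Delta Y|^2,\qquad |\Delta x^2|\le\tfrac54|\Delta Y|^2,\qquad \varrho\le|\tau|\le\sqrt5\,\varrho .
\tag{A.5}
$$

No two distinct points are null separated.

**The sphere.** The dS metric can also be written as

$$
ds^2=\frac{-d\tau^2+d\mathbf x^2}{\Omega^2},\qquad\Omega=-\tau+\tfrac12x^2,\qquad y=\frac{\Delta x^2}{\Omega\Omega'}.
\tag{A.6}
$$

In these coordinates consider the contours

$$
\tau=-1-is+\eta\beta(Y),\qquad\beta=\max(1-\varrho,0).
\tag{A.7}
$$

At $\eta=0$ we have $2\Omega=1+Y^2$, so the contour is the unit sphere in stereographic coordinates. We place $O$ at $Y=0$ and $h$ at $Y=\infty$. The region $|Y|\ge2$ is never deformed.

For $0\le\eta\le1$, the first bound in (A.5) holds, and $\operatorname{Re}2\Omega=1+Y^2-\eta^2\beta^2>0$. Both inequalities persist, with slightly weaker constants, for complex $\eta$ near this segment. Every diagram with the propagator $F(y)$ is thus holomorphic in $\eta$.

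For small imaginary $\eta$, (A.7) merely reparametrizes the real sphere and moves $O$ to a nearby real point. The diagram at $\eta=1$ is therefore the analytic continuation of the Euclidean one. This is the method of complex distortion [18]. At $\eta=1$ the two operators are separated by $y=2e^L/(1-\frac12e^{-L})$, and for $|Y|\le2$ the contour coincides with (A.2).

We define $\Gamma^E$ as the sum of all diagrams on this contour, vacuum diagrams included, with the propagator

$$
F(y)+u(x)+u(x'),\qquad
u=\begin{cases}-B\log\Omega,&|Y|<2,\\0,&|Y|\ge2.\end{cases}
\tag{A.8}
$$

Derivatives of $u$ are taken separately in each region.

The term $u(x)$ does not depend on $x'$, so its $x'$ end must attach to an undifferentiated field. The sum over all such attachments is $\epsilon\,\partial/\partial\phi$ acting on the whole diagram. The $u$ terms therefore vanish at $\epsilon=0$. In that case $O$ is shift invariant, and its vev is a constant on the sphere, which gives (4.1). For $f$ of compact support, the $u$ terms also vanish upon integration over $\phi$, which gives (4.2).

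## Appendix B Power counting of $\log a(\tau)$

Here we derive (4.3). We assign to each point the time $t=-\log\varrho$. On the sphere contour, we assign $t=0$ to the region $|Y|\ge2$.

The ball $|Y|\le2e^{-L}$ is a cap at $t=L$, which contains the operator. Outside it,

$$
Y=2e^{-t}\omega,\qquad x=e^{-t}(-1-2i\omega_0,\;2\boldsymbol\omega),\qquad\omega\in S^3 .
\tag{B.1}
$$

This part of the contour is a cylinder with a compact cross section. A shift of $t$ is a dilation, which is an isometry of the Poincaré patch.

**Long and short lines.** We collect the field and its derivatives into $\Phi^I=\varrho^{|I|}\partial^I\xi$, where $I$ is a multi-index with $|I|\le r$. Let $e^I=1$ for the undifferentiated component and $e^I=0$ otherwise. Apart from the switching factor, the vertices of $\Gamma^P$ are then bounded in $\omega$ and independent of $t$.

By (A.5), $y$ is bounded when $|t-t'|$ is bounded. For large $t-t'$, $|y|$ is of order $e^{t-t'}$, and

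$$
\Delta x^2=x'^2\big(1+O(e^{t'-t})\big),\qquad x'^2=e^{-2t'}(3-4i\omega_0').
\tag{B.2}
$$

By (F3), the propagator of $\Gamma^P$ is then $c_0-B\log x'^2+O(e^{t'-t})$. Cauchy's estimate gives the same bound for the rescaled derivatives of the remainder. At bounded $t-t'$ we use (F2). Thus for all $t>t'$,

$$
\langle\Phi^I(x)\Phi^J(x')\rangle=2Bt'\,e^Ie^J+e^I\gamma^J(\omega')+S^{IJ},\qquad|S^{IJ}|\le\text{const}\cdot e^{-(t-t')} .
\tag{B.3}
$$

Here $\gamma^J$ is bounded. At equal times we use the same formula without the $\gamma$ term. The remainder $S$ is invariant under dilations.

We call $S$ a *short line*, and the other two terms *long lines*. A long line always attaches to an undifferentiated field at its later end.

**Early time corrections.** We regard the vertices for $t>0$, with the switching factor set to one, and the lines (B.3) as the *bulk* rules. Both amplitudes differ from these rules only by terms that decay away from $t=0$.

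In $\Gamma^P$, the switching factor is the step function of $t$ plus a term bounded by $\text{const}\cdot e^{-|t|}$.

In $\Gamma^E$, we have $\Omega=-\tau\,(1+O(e^{-t}))$ on the cylinder and the late cap, together with its rescaled derivatives. The vertices therefore differ from the bulk ones by $O(e^{-t})$. The propagator is $c_0-B\log\Delta x^2+\tilde F(y)$ in both amplitudes, with $\tilde F=O(1/y)$. The two values of $y$ differ by a factor $1+O(e^{-t'})$, where $t'$ is the earlier time. Using (F2) at bounded separation and (F3) at large separation, we find that the lines differ by $O(e^{-t})$, where $t$ is the *later* time.

Finally, in the compact region $|Y|\ge2$ of the sphere we use regular coordinates. A line from a point $x'$ of this region to a later point has the form (B.3) with $t'=0$. In this case $\gamma$ is obtained from the smooth function $c_0-B\log(x'^2/\Omega')$.

We call all these corrections *anchors*. An anchor reaching to the time $t$ is bounded by $\text{const}\cdot e^{-|t|}$.

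**Summing the long lines.** Fix the short lines and the anchors, and order the vertices as $t_1\le t_2\le\cdots$. Let $\partial_{(b)}$ differentiate with respect to $\phi$ at the vertex $b$. With $t_0=0$,

$$
\sum_{b,c}\min(t_b,t_c)\,\partial_{(b)}\!\cdot\partial_{(c)}=\sum_k(t_k-t_{k-1})\Big(\sum_{b\ge k}\partial_{(b)}\Big)^2 .
\tag{B.4}
$$

By Wick's theorem, the sum over all long lines is therefore the ordered product

$$
e^{t_1\mathcal H}\,\hat V_1\,e^{(t_2-t_1)\mathcal H}\,\hat V_2\cdots\hat O_{\rm ext},\qquad\mathcal H=\epsilon^2B\,\partial^2 .
\tag{B.5}
$$

Here $\hat O_{\rm ext}$ is the external operator. The symbol $\hat V_b$ denotes the vertex $b$ with each uncontracted field $\Phi^I$ replaced by $\epsilon\gamma^I\partial/\partial\phi$. These derivatives act only on factors at strictly later times. At each order in $\epsilon$, the exponentials are polynomials in the time differences.

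**Blocks.** On the time axis, mark the following sets:

- the points $0$ and $L$, and the times of the vertices;
- the interval spanned by each short line;
- the interval from $0$ to the far end of each anchor.

We call the connected components of their union *blocks*. A block of length $\ell$ is covered by the intervals of its short lines and anchors. Its weight is therefore bounded by $e^{-\ell}$ times a polynomial in $\ell$. In particular, the terms in which $0$ and $L$ belong to the same block are $O(e^{-L/2})$.

Every other term consists of a first block containing $0$, some number of middle blocks, and a last block containing $L$. Different blocks are joined only by long lines, so (B.5) factorizes. The blocks occupy disjoint time intervals, so the symmetry factors also factorize.

Let $\mathcal A$, $\Sigma$ and $\mathcal C$ be the sums over first, middle and last blocks of a given length. The length of the first block is measured from $t=0$. Empty blocks at the two ends, and middle blocks with a single vertex, are included as delta functions of the length. All anchors belong to the first block. Hence $\Sigma$ and $\mathcal C$ are built from the bulk rules alone and are the same in both amplitudes. By dilation invariance they do not depend on the position of the block.

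A gap of length $d$ between two blocks contributes $e^{d\mathcal H}$. The amplitude is the convolution of blocks and gaps with total length $L$, and its Laplace transform is

$$
\mathcal A(z)\,\frac1{z-\mathcal H}\sum_{k\ge0}\Big(\Sigma(z)\frac1{z-\mathcal H}\Big)^k\mathcal C(z)
=\mathcal A(z)\,\frac1{z-\mathcal H-\Sigma(z)}\,\mathcal C(z).
\tag{B.6}
$$

The three kernels are holomorphic for $\operatorname{Re}z>-1$.

At each order, (B.6) is a finite sum of terms $z^{-m-1}\tilde k(z)$. Here $\tilde k$ is the Laplace transform of a measure $k$ with finite exponential moments of every order less than one. The inverse transform is

$$
\int_0^Lk(d\ell)\,\frac{(L-\ell)^m}{m!}.
$$

Extending the integral to infinity changes it by $O(e^{-L/2})$ and turns it into the residue at $z=0$. This proves (4.3).

It remains to check the dependence on $\epsilon$. In (B.5), each derivative $\partial/\partial\phi$ comes with a factor of $\epsilon$, which bounds the orders of $\mathcal A_{2k}$ and $\Sigma_{2k}$. Each line leaving a block, or lying within it, has two ends. Each end is either a field $\xi$ of that block or a factor $\epsilon\,\partial/\partial\phi$. Invariance under $(\epsilon,\xi)\to(-\epsilon,-\xi)$ therefore makes every block even in $\epsilon$. Finally, at $\epsilon=0$ no line can attach to $h$, so $h$ is an overall factor of $\mathcal A_0^E$.
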